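\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newenvironment{proof}{\addvspace{\medskipamount}\par\noindent{\it Proof}.}
{\unskip\nobreak\hfill$\Box$\par\addvspace{\medskipamount}}

\newcommand{\G}{\mathbf{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{A linear proof of the subelliptic Li-Yau estimates on three dimensional model spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the parabolic Li-Yau inequalities of Bakry,
Baudoin, Bonnefont and Qian on the $SU(2)$, Heisenberg and $SL(2)$
groups, for every value of the curvature parameter $\rho$ and every
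weight function. We write the squared gradient as a maximum of linear
expressions, and let the maximizing vector move according to an
explicit stochastic differential equation. It\^o's formula then
produces a local martingale which is linear in the solution of the
heat equation, and the estimates follow by completing one square.
No Bochner formula and no curvature-dimension inequality is used.
\end{abstract}

\section{Framework and Introduction}

Among the tools available for estimating heat kernels, the inequality
of Li and Yau \cite{LY} is one of the most efficient. On a complete
$n$-dimensional Riemannian manifold with non negative Ricci curvature,
it states that the logarithm $u$ of a positive solution of the heat
equation satisfies
\[
|\nabla u|^2\le \partial_t u+\frac{n}{2t}.
\]
Subelliptic versions go back to Cao and Yau \cite{CY}. On the three
dimensional model spaces, Bakry, Baudoin, Bonnefont and Qian
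\cite{BBBQ} found a family of such inequalities with explicit
constants, in which a parameter $\rho$ replaces the lower bound on the
Ricci curvature. Our purpose is to give a simpler proof of their
result.

Let $\G$ be a connected Lie group whose Lie algebra of left-invariant
vector fields has a basis $X,Y,Z$ with
\[
[X,Y]=Z,\qquad [X,Z]=-\rho Y,\qquad [Y,Z]=\rho X,
\]
for some real number $\rho$. In the examples, $E_{jk}$ denote the
elementary matrices.

\begin{example}[$\mathbf{SU}(2)$, $\rho=1$]
Take $2X=E_{12}-E_{21}$, $2Y=i(E_{12}+E_{21})$ and $2Z=i(E_{11}-E_{22})$.
\end{example}

\begin{example}[Heisenberg group, $\rho=0$]
Take $X=E_{12}$, $Y=E_{23}$ and $Z=E_{13}$.
\end{example}

\begin{example}[$\mathbf{SL}(2)$, $\rho=-1$]
Take $2X=E_{11}-E_{22}$, $2Y=E_{12}+E_{21}$ and $2Z=E_{12}-E_{21}$.
\end{example}

We write
\[
L=X^2+Y^2,\qquad P_t=e^{tL},\qquad \Gamma(f)=(Xf)^2+(Yf)^2 .
\]
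By a positive function we mean a Borel function $f>0$ such that
$P_tf(x)$ is locally integrable in $(t,x)$ on the open time interval
under consideration.

The proof in \cite{BBBQ} adapts the semigroup method of Bakry and
Ledoux \cite{BL}. One first computes the iterated form $\Gamma_2$.
One then differentiates two nonlinear functionals along the semigroup,
bounds $\Gamma_2$ from below by Cauchy-Schwarz inequalities with a free
parameter, and replaces $(Lu)^2$ by a tangent line with a second free
parameter. Baudoin and Garofalo \cite{BG} built on this scheme their
theory of generalized curvature-dimension inequalities. On compact
manifolds, Qian \cite{Qian} obtained the same estimates by the maximum
principle, again from such an inequality; see also \cite{CKL}.
Recently, Baudoin and Yang \cite{BY} proved without curvature
assumptions that a Li-Yau inequality holds on every connected Lie
group. Its constants are unspecified, so it does not contain the
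estimates considered here.

Our proof uses none of the four steps above. We never apply $L$ to a
nonlinear function of the solution. What remains is one commutator, It\^o's
formula for a polynomial of degree two, and the positivity of a square.
Compact and non compact groups are treated together.

The inequalities and the weights $a,b,\gamma$ below are those of
\cite{BBBQ}, and our computation may be viewed as the Legendre dual of
theirs. Pairing the gradient with an adapted vector to get a martingale
is the idea behind Bismut's derivative formula \cite{Bismut}; see
\cite{AT2} for hypoelliptic diffusions. Testing a Harnack expression
against a vector with prescribed derivatives is an idea of Hamilton
\cite{Hamilton}. Probabilistic proofs of Riemannian Li-Yau inequalities
are given in \cite{AT1,CW}, but they work with nonlinear submartingales
and rely on the Bochner formula. Arnaudon and Thalmaier \cite{AT1}
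remark that no direct passage from Bismut type formulas to Li-Yau
estimates seems to be available. The system (\ref{sde}) below, which we
have not found in the literature, provides one on the model spaces.

\medskip

We shall use two classical facts. The first is the probabilistic
description of $P_t$ (see \cite{McKean}). Let $\beta=\beta^1+i\beta^2$
be a planar Brownian motion, normalized by $(d\beta^j)^2=2\,ds$. The
solution of $dg=X(g)\circ d\beta^1+Y(g)\circ d\beta^2$ with $g_0=x$ is
defined for all times, and $P_sf(x)=\E f(g_s)$.

The second is H\"ormander's theorem \cite{Hormander}: distribution
solutions of $\partial_tv=Lv$ are smooth. By the closed graph theorem,
each derivative of a solution is then locally controlled by its local
$L^1$ norm. In particular, solutions that converge in $L^1_{loc}$
converge locally uniformly with all their derivatives. Translating this
local estimate, we also get
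\begin{equation}\label{reg}
\sup_{t\ge\delta}\|DP_tf\|_\infty\le C(D,\delta)\,\|f\|_\infty
\end{equation}
for every left-invariant differential operator $D$ and every $\delta>0$.

\section{Li-Yau type estimates through a linear martingale}

The method is easiest to see in $\mathbb{R}^n$. There, differentiation
of the Gaussian kernel gives, for every vector $\xi$,
\[
|\xi|^2P_tf-2\langle\xi,\nabla P_tf\rangle+\Delta P_tf+\frac n{2t}P_tf
=\E\Big(f(x+\beta_t)\,\Big|\frac{\beta_t}{2t}-\xi\Big|^2\Big)\ge0 .
\]
This is linear in $f$, and minimizing over $\xi$ yields the Li-Yau
inequality. On $\G$, we replace the explicit vector in the square by
the solution of a stochastic differential equation.

It is convenient to set $W=X+iY$, $\overline W=X-iY$, and
$\langle p,p'\rangle=\re(\bar p\,p')$ for complex numbers $p,p'$. Thus
$\Gamma(f)=|Wf|^2$. The bracket relations give
\begin{align*}
[L,X]&=-YZ-ZY=\rho X-2YZ,\\
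[L,Y]&=XZ+ZX=\rho Y+2XZ,\\
[L,Z]&=-\rho(XY+YX)+\rho(YX+XY)=0.
\end{align*}
All the geometry that we need is therefore contained in
\begin{equation}\label{comm}
[L,W]=\rho W+2iWZ,\qquad [L,Z]=0,\qquad \overline WW=L+iZ .
\end{equation}

Fix $t>0$ and $x\in\G$. As in \cite{BBBQ}, for $0\le s<t$ put
$F(s,\cdot)=P_{t-s}f$ and
\[
\Phi_1(s)=P_s\Big(\frac{|WF|^2}{F}\Big)(x),\qquad
\Phi_2(s)=P_s\Big(\frac{(ZF)^2}{F}\Big)(x).
\]

\begin{proposition}\label{main}
Let $f$ be bounded with $\inf f>0$, and let $0\le s_1<s_2<t$. Let $b$
be a $C^2$ function on $[s_1,s_2]$ with $b>0$ and $a:=-b'>0$. Let
$\gamma$ be a continuous function such that
\begin{equation}\label{gamma}
2\gamma\le\frac{b''}{b'}+2\frac{b'}{b}+2\rho .
\end{equation}
Then
\begin{equation}\label{twotimes}
\Big[a\Phi_1+b\Phi_2\Big]_{s_1}^{s_2}\ \ge\
\int_{s_1}^{s_2}a\,\big(2\gamma\,LP_tf(x)-\gamma^2P_tf(x)\big)\,ds .
\end{equation}
\end{proposition}

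\begin{proof}
Throughout, $F$ and its derivatives are evaluated at $(s,g_s)$. For
$w\in\mathbb{C}$ and $z\in\mathbb{R}$, set
\[
q=\frac{|w|^2}{a}+\frac{z^2}{b},\qquad
\Lambda=\langle w,WF\rangle+z\,ZF,\qquad
H=\frac{a|WF|^2+b(ZF)^2}{F}.
\]
Completing the square, we have
\begin{equation}\label{square}
qF-2\Lambda\ge-H,\quad\text{with equality for }\
w=a\frac{WF}{F},\ \ z=b\frac{ZF}{F}.
\end{equation}
Start $(w,z)$ from these optimal values at time $s_1$, and let it solve
the It\^o system
\begin{equation}\label{sde}
dw=\frac a2\,m\,d\beta+(m-\rho)\,w\,ds,\qquad
dz=\im(\bar w\,d\beta)-\frac ab\,z\,ds,
\end{equation}
where $m=\gamma+iz/b$. The coefficients are polynomials in $(w,z)$, so
there is a solution up to a possible explosion time.

\medskip
\noindent{\it The quadratic term.} It\^o's formula gives
\begin{align*}
d|w|^2&=a\re(m\bar w\,d\beta)
 +\Big(2(\gamma-\rho)|w|^2+a^2\gamma^2+\frac{a^2}{b^2}z^2\Big)ds,\\
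d(z^2)&=2z\im(\bar w\,d\beta)+\Big(2|w|^2-\frac{2a}{b}z^2\Big)ds .
\end{align*}
Since $(1/b)'=a/b^2$, the terms in $z^2$ contribute
$(1-2+1)\,az^2/b^2=0$ to $dq$. Hence
\begin{equation}\label{dq}
dq=\langle mw,d\beta\rangle+\big(a\gamma^2-k|w|^2\big)ds,\qquad
k=\frac1a\Big(\frac{a'}{a}-\frac{2a}{b}+2\rho-2\gamma\Big),
\end{equation}
and (\ref{gamma}) says that $k\ge0$. The drift of $q$ is bounded above,
and its initial value is bounded by (\ref{reg}). Stopping $q$ at level
$n$, we see that it reaches this level before time $s_2$ with
probability $O(1/n)$. So there is no explosion.

\medskip
\noindent{\it The linear term.} Write $\simeq$ for equality up to the
differential of a local martingale. Since $(\partial_s+L)F=0$, the
relations (\ref{comm}) give
\[
dF=\langle WF,d\beta\rangle,\qquad d(ZF)\simeq0,\qquad
d(WF)\simeq(\rho WF+2iWZF)\,ds .
\]
For any smooth $\varphi$, the covariations of $\varphi(s,g_s)$ with the
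noise are $d\beta\,d\varphi=2W\varphi\,ds$ and
$d\bar\beta\,d\varphi=2\overline W\varphi\,ds$. The product rule
therefore yields
\begin{align*}
d\langle w,WF\rangle
&\simeq\re\Big((\bar m-\rho)\bar w\,WF+\bar w\,(\rho WF+2iWZF)
   +a\bar m\,(LF+iZF)\Big)ds\\
&=\Big(\langle mw,WF\rangle+a\gamma LF
   -2\im(\bar w\,WZF)+\frac ab\,z\,ZF\Big)ds,\\
d(z\,ZF)&\simeq\Big(2\im(\bar w\,WZF)-\frac ab\,z\,ZF\Big)ds .
\end{align*}
Adding, we get
\begin{equation}\label{dlambda}
d\Lambda\simeq\big(\langle mw,WF\rangle+a\gamma LF\big)ds .
\end{equation}

\medskip
\noindent{\it Conclusion.} By (\ref{dq}), the covariation $dq\,dF$
equals $2\langle mw,WF\rangle\,ds$. It cancels the first term of
$2\,d\Lambda$, so that
\[
d(qF-2\Lambda)\simeq\big(a\gamma^2F-2a\gamma LF-k|w|^2F\big)ds .
\]
Consequently
\[
M_s=qF-2\Lambda+\int_{s_1}^s a\,(2\gamma LF-\gamma^2F)\,dr
\]
is a local supermartingale, and a local martingale when (\ref{gamma})
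is an equality. By (\ref{reg}), $H$, $F$ and $LF$ are bounded on
$[s_1,s_2]\times\G$. By (\ref{square}), $M$ is then bounded below and
$M_{s_1}=-H(s_1,g_{s_1})$. Fatou's lemma gives
$\E M_{s_2}\le\E M_{s_1}$, and (\ref{square}) turns this into
\[
-\E H(s_2,g_{s_2})+\int_{s_1}^{s_2}a\,(2\gamma\,\E LF-\gamma^2\,\E F)\,ds
\le-\E H(s_1,g_{s_1}).
\]
Now $\E H=a\Phi_1+b\Phi_2$ and $\E F=P_sP_{t-s}f(x)=P_tf(x)$.
Differentiating the last identity in $t$, as (\ref{reg}) allows, gives
$\E LF=LP_tf(x)$. This proves (\ref{twotimes}).
\end{proof}

Take equality in (\ref{gamma}), divide (\ref{twotimes}) by $s_2-s_1$
and let $s_2\to s_1$. We obtain the differential inequality of
\cite[Proposition 2.1]{BBBQ},
\[
(-b'\Phi_1+b\Phi_2)'\ge-b'\big(2\gamma\,LP_tf(x)-\gamma^2P_tf(x)\big).
\]
At a given $s$ it involves only $b(s)$, $b'(s)$ and $b''(s)$, so our
assumptions on $b$ cover every case in which it makes sense. The bounds
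imposed on $f$ are removed in Remark \ref{unbounded}.

From now on $u=\ln P_tf$. Letting $s_2$ tend to $t$ gives the general
Li-Yau inequality.

\begin{corollary}\label{general}
Let $b$ and $\gamma$ be as above on $[0,t)$. Assume that $a(s)$ and
$b(s)$ tend to $0$ as $s\to t$, and that $a\gamma^2$ is integrable.
Then, for every positive function $f$,
\[
a(0)\,\Gamma(u)+b(0)\,(Zu)^2\le A\,\partial_tu+B,\qquad
A=-2\int_0^ta\gamma\,ds,\quad B=\int_0^ta\gamma^2ds .
\]
\end{corollary}

\begin{proof}
Since $a$ and $a\gamma^2$ are integrable, so is $a\gamma$. For
$f_n=P_{1/n}(f\wedge n)+1/n$, the functions $\Phi_1$ and $\Phi_2$ are
bounded on $[0,t)$ by (\ref{reg}). Taking $s_1=0$ and $s_2\to t$ in
(\ref{twotimes}) proves the claim for $f_n$. Finally $P_tf_n\to P_tf$
in $L^1_{loc}$ in $(t,x)$, hence with all derivatives.
\end{proof}

We now use the weights of \cite{BBBQ}. Unless otherwise stated,
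$\gamma$ is defined by equality in (\ref{gamma}). For
$b(s)=(t-s)^\alpha$, we find
\[
a=\alpha(t-s)^{\alpha-1},\qquad \gamma=\rho-\frac{3\alpha-1}{2(t-s)} .
\]
Integrating these powers and dividing by $a(0)=\alpha t^{\alpha-1}$, we
get the main estimate.

\begin{corollary}\label{power}
For $\alpha>2$, $t>0$ and every positive function $f$,
\[
\Gamma(u)+\frac t\alpha(Zu)^2\le
\Big(\frac{3\alpha-1}{\alpha-1}-\frac{2\rho t}{\alpha}\Big)\partial_tu
+\frac{\rho^2t}{\alpha}-\frac{\rho(3\alpha-1)}{\alpha-1}
+\frac{(3\alpha-1)^2}{4(\alpha-2)\,t}.
\]
\end{corollary}

This contains \cite[Corollary 2.2]{BBBQ}. The last term is printed
there without the $4$ in the denominator, although the argument given
there also produces it.

When $\rho\ge0$, condition (\ref{gamma}) allows us to drop $\rho$ from
$\gamma$. With $\alpha=3$, this gives the following.

\begin{corollary}
If $\rho\ge0$, then for $t>0$ and every positive function $f$,
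\[
\partial_tu\ge\frac14\Gamma(u)+\frac t{12}(Zu)^2-\frac4t .
\]
\end{corollary}

\begin{remark}\label{unbounded}
\rm Inequality (\ref{twotimes}) holds for every positive function $f$.
Indeed, fix $s<t$ and put $\tau=t-s$. Corollary \ref{power} with
$\alpha=3$ provides an operator $D=c_1L+c_2$, with $c_1,c_2$ depending
only on $\tau$ and $\rho$, such that for positive $h$
\[
\frac{|WP_\tau h|^2+\frac\tau3(ZP_\tau h)^2}{P_\tau h}\le DP_\tau h .
\]
In particular $DP_\tau$ preserves positivity, so $DP_\tau(f\wedge n)$
increases to $DP_\tau f$. Therefore
$P_sDP_\tau f(x)=\lim_n DP_t(f\wedge n)(x)=DP_tf(x)$ is finite. A
multiple of $DP_\tau f$ dominates the integrands of $\Phi_1(s)$ and
$\Phi_2(s)$ associated with $f\wedge n+1/n$, and we may pass to the
limit in (\ref{twotimes}).
\end{remark}

This completes the proof of the Li-Yau estimates. We end by checking
that the consequences drawn in \cite{BBBQ} for $\rho>0$ follow quickly
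from Corollary \ref{general}.

Let $\kappa=2\rho/(3\alpha)$, $c(s)=e^{-\kappa s}-e^{-\kappa t}$ and
$b=c^\alpha$. Then
\[
\gamma=-\frac{(3\alpha-1)\kappa e^{-\kappa t}}{2c},\qquad
a\,ds=-\alpha c^{\alpha-1}dc,\qquad a(0)=\alpha\kappa\,c(0)^{\alpha-1}.
\]
Integration in the variable $c$ gives \cite[Corollary 2.4]{BBBQ}.

\begin{corollary}
Let $\rho>0$, $\alpha>2$ and $\kappa=2\rho/(3\alpha)$. For $t>0$ and
every positive function $f$,
\[
\Gamma(u)+\frac{3(1-e^{-\kappa t})}{2\rho}(Zu)^2\le
\frac{3\alpha-1}{\alpha-1}\,e^{-\kappa t}\,\partial_tu
+\frac{\rho(3\alpha-1)^2}{6\alpha(\alpha-2)}\,
\frac{e^{-2\kappa t}}{1-e^{-\kappa t}} .
\]
\end{corollary}

For large times, the variational problem studied in
\cite[Corollary 2.5]{BBBQ} can be avoided by taking for $b$ a truncated
exponential.

\begin{corollary}\label{long}
Let $\rho>0$. There are constants $t_0$ and $C$ such that, for
$t\ge t_0$ and every positive function $f$,
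\[
|\partial_tu|\le Ce^{-\rho t/3},\qquad \Gamma(u)\le Ce^{-2\rho t/3}.
\]
\end{corollary}

\begin{proof}
Fix a smooth non decreasing function $\chi$ on $[0,\infty)$, equal to
$\tau^3$ near $0$ and to $1$ on $[1,\infty)$. For
$|\varepsilon|\le\rho/3$ and $t>1$, take
\[
b(s)=\chi(\tau)e^{\kappa\tau},\qquad \tau=t-s,\qquad
\kappa=\frac{2\rho}3+\varepsilon .
\]
For $\tau\le1$ we have $a=O(\tau^2)$ and $\gamma=O(1/\tau)$, uniformly
in $\varepsilon$ and $t$. For $\tau\ge1$ we have
$\gamma=-3\varepsilon/2$. Hence
\[
A=3\varepsilon e^{\kappa t}+O(1),\qquad
B=\frac94\varepsilon^2e^{\kappa t}+O(1).
\]
Choose $\varepsilon=\pm e^{-\rho t/3}$. As $t\to\infty$, we get
$e^{\kappa t}\sim\varepsilon^{-2}$, so $A\sim3/\varepsilon$ and
$B=O(1)$. The inequality $A\,\partial_tu+B\ge0$, used with both signs,
is the first bound. It follows that $a(0)\Gamma(u)=O(1)$, and
$a(0)=\kappa e^{\kappa t}$ gives the second.
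\end{proof}

\begin{proposition}
If $\rho>0$, the spectrum of $-L$ is contained in
$\{0\}\cup[\rho/3,\infty)$, and $\G$ has finite Carnot-Carath\'eodory
diameter.
\end{proposition}

\begin{proof}
We begin, as in \cite{BBBQ}, by showing that a right Haar measure $\mu$
is finite. Let $f$ be positive, bounded and integrable. By Corollary
\ref{long}, $u$ converges pointwise as $t\to\infty$, and
$\Gamma(u)\to0$ uniformly. Any two points are joined by a horizontal
path (Chow's theorem), so $P_tf$ tends to a constant $c>0$. Since $P_t$
is an average of right translations, it preserves $\mu$, and Fatou's
lemma gives $c\,\mu(\G)\le\int f\,d\mu$. A Lie group with finite Haar
measure is compact. The Carnot-Carath\'eodory distance is continuous,
so the diameter is finite.

By the Peter-Weyl theorem, $L^2(\mu)$ has an orthonormal basis of
smooth real eigenfunctions of $L$. Suppose that $-L\psi=\lambda\psi$
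with $\lambda>0$ and $\|\psi\|_\infty=1/2$. For $f=1+\psi$,
\[
\partial_tu=-\frac{\lambda e^{-\lambda t}\psi}{1+e^{-\lambda t}\psi},
\]
and Corollary \ref{long} forces $\lambda\ge\rho/3$.
\end{proof}

\end{document}
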